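\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Elias Bound for Average-Radius List Decoding and the Optimal List Size Near Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that average-radius list decoding at a rate within $\varepsilon$ of capacity requires lists of size $\Omega(1/\varepsilon)$. Random codes attain this order, so the optimal list size is $\Theta(1/\varepsilon)$. This closes the gap left by Guruswami and Narayanan, whose lower bound for binary codes was $\Omega(1/\sqrt{\varepsilon})$. The result holds for every alphabet and every radius strictly between zero and the zero-capacity point, and it extends to list recovery. The proof follows Dalai's combination of the Elias bound with Lov\'asz's vector representations, in a form that controls the number of neighbors of a codeword.
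\end{abstract}

\section{Introduction}

A basic question in list decoding is how long the list must be if a code is to correct a fraction $p$ of adversarial errors at a rate only $\varepsilon$ below capacity. The question has two standard formalizations. In the first, no ball of relative radius $p$ may contain $L$ codewords. In the second, known as average-radius list decoding, no $L$ codewords may have average relative distance $p$ or less from a common center. Random codes meet both requirements with $L=O(1/\varepsilon)$. This paper is about the second one.

On the converse side, Blinovsky's extension of the Elias bound gives $L=\Omega(\log(1/\varepsilon))$ \cite{blin86}. Guruswami and Narayanan \cite{gn} raised this to $\Omega(1/\sqrt\varepsilon)$ for average-radius decoding of binary codes and left the true order open. To the best of our knowledge, their exponent has not been improved since. We show that the true order is $1/\varepsilon$, over any alphabet and also for list recovery.

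Our starting point is a method that Dalai \cite{dalai} developed for the minimum distance of codes. It replaces the Plotkin average in the Elias argument by the average of an exponential function of the distance. That average is bounded through tensor products of vectors and a common handle, as in Lov\'asz's umbrella \cite{lovasz}, with the vectors depending on the symbols of the Elias auxiliary sequence. List decoding is not considered in \cite{dalai}. The method suits it because an exponential average counts pairs of codewords, and an exact exponent for such a count is what we need.

\section{Notation and Problem Definition}

\subsection{Average Radius}

Logarithms are natural, $h$ is the binary entropy and $D(\cdot\|\cdot)$ the binary divergence. Let $\cX$ be an alphabet of size $q\ge2$, let $1\le\ell<q$, and let $\cZ$ be the family of $\ell$-element subsets of $\cX$. For $\bx\in\cX^n$ and $\bz\in\cZ^n$ put
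\[
d(\bx,\bz)=|\{i:x_i\notin z_i\}|.
\]
We call $\Code\subseteq\cX^n$ a \emph{$(p,L)$-code} if
\begin{equation}
\sum_{j=1}^L d(\bx_j,\bz)>pLn
\label{eq:def}
\end{equation}
for all $\bz\in\cZ^n$ and all distinct $\bx_1,\dots,\bx_L\in\Code$. In particular, fewer than $L$ codewords lie within distance $pn$ of any $\bz$.

Let $R_L(p)$ be the upper limit, as $n\to\infty$, of $\frac1n\log|\Code|$ for the largest $(p,L)$-code. Averaging \eqref{eq:def} over subsets shows that $R_L(p)$ is nondecreasing in $L$. Put
\[
p_0=1-\ell/q,\qquad C(p)=D(p\|p_0).
\]
Throughout, $p\in(0,p_0)$ is fixed, and $C(p)$ is the capacity. We want the order in $L$ of $C(p)-R_L(p)$.

\begin{example}[List Decoding]
For $\ell=1$, $d$ is the Hamming distance and $C(p)=\log q-h(p)-p\log(q-1)$. Condition \eqref{eq:def} is average-radius list decodability as in \cite{gn}.
\end{example}

\begin{example}[List Recovery]
For $\ell>1$, the receiver has $\ell$ candidates for each symbol. Condition \eqref{eq:def} is average-radius list recoverability \cite{rw}.
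\end{example}

\subsection{Exponential Weights}

We write $\E$ for the average over a uniform element of $\cZ$ or $\cZ^n$. Let $e(x,z)=\frac q\ell\one[x\in z]-1$. Then $\E\,e(x,z)=0$ and
\begin{equation}
\E\,e(x,z)e(x',z)=\gamma\,(q\one[x=x']-1),\qquad \gamma=\frac{q-\ell}{\ell(q-1)}\le1.
\label{eq:cov}
\end{equation}
For $\sigma,\theta\in[0,1)$ define
\[
r_\sigma(x,z)=1+\sigma e(x,z),\qquad k_\theta(x,x')=1+\theta(q\one[x=x']-1),
\]
and extend both to sequences by multiplying over the coordinates. By \eqref{eq:cov},
\begin{equation}
\E\,r_\sigma(\bx,\bz)r_{\sigma'}(\bx',\bz)=k_{\gamma\sigma\sigma'}(\bx,\bx').
\label{eq:conv}
\end{equation}

Let $\Pp_\sigma^{\bx}$ be the distribution $|\cZ|^{-n}r_\sigma(\bx,\bz)$ on $\cZ^n$. Under it, each $z_i$ misses $x_i$ with probability $\pi(\sigma)=p_0(1-\sigma)$. We define $\sigma_p\in(0,1)$ by $\pi(\sigma_p)=p$. Direct substitution gives
\begin{equation}
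\log r_\sigma(\bx,\bz)=nC(\pi(\sigma))-\beta(\sigma)\bigl(d(\bx,\bz)-n\pi(\sigma)\bigr),
\label{eq:logr}
\end{equation}
where
\[
\beta(\sigma)=\log\frac{\ell+\sigma(q-\ell)}{\ell(1-\sigma)}=-C'(\pi(\sigma)).
\]
The function $\beta$ is strictly increasing and $\beta(0)=0$.

Let $\delta(t)=(1-1/q)(1-t)$. Two sequences in $\cX^n$ have \emph{correlation} $t=t(\bx,\bx')$ if their Hamming distance is $n\delta(t)$. For $\theta>0$, the weight $k_\theta(\bx,\bx')$ is an increasing function of $t$, and for $0\le t<1$
\begin{equation}
k_\theta(\bx,\bx')=k_t(\bx,\bx')\,e^{-nD(\delta(t)\|\delta(\theta))}.
\label{eq:kt}
\end{equation}

\subsection{A Tilted Distribution}
\label{sec:tilt}

Given $\bx,\bx'$ with correlation $t$, and $\sigma,\sigma'\in[0,1)$, equation \eqref{eq:conv} shows that
\begin{equation}
Q(\bz)=\Pp_\sigma^{\bx}(\bz)\,\frac{r_{\sigma'}(\bx',\bz)}{k_{\gamma\sigma\sigma'}(\bx,\bx')}
\label{eq:Q}
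\end{equation}
is a product distribution. By Chebyshev's inequality, each of $d(\bx,\bz)$ and $d(\bx',\bz)$ is within $n^{2/3}$ of its mean with $Q$-probability at least $3/4$.

By symmetry, $Q[x_i'\notin z_i]$ has one value $m_=$ where $x_i=x_i'$ and one value $m_{\ne}$ elsewhere. The mean of $d(\bx',\bz)/n$ is therefore
\begin{equation}
m(\sigma,\sigma',t)=(1-\delta(t))\,m_=+\delta(t)\,m_{\ne},
\label{eq:m}
\end{equation}
which is continuous in $(\sigma,\sigma')$. We need two facts about $Q$.

\begin{enumerate}
\item[(a)] If $\sigma>0$, then $m$ is strictly decreasing in $t$. Indeed, under $\Pp_\sigma^{\bx}$ the event $x_i'\in z_i$ is more likely when $x_i'=x_i$ than otherwise. Passing to $Q$ multiplies its odds by $e^{\beta(\sigma')}$ in both cases, so $m_=<m_{\ne}$.
\item[(b)] If $t=\gamma\sigma\sigma'$, the means of $d(\bx,\bz)/n$ and $d(\bx',\bz)/n$ are $\pi(\sigma)$ and $\pi(\sigma')$. To see this, give $(X,Z,X')$ the law $q^{-2}|\cZ|^{-1}r_\sigma(x,z)r_{\sigma'}(x',z)$. The $i$-th factor of $Q$ is the law of $Z$ given $(X,X')=(x_i,x_i')$. The fraction of positions with $x_i\ne x_i'$ is exactly the probability of $X\ne X'$. Averaging over $i$ thus gives the unconditional probabilities of $X\notin Z$ and of $X'\notin Z$.
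\end{enumerate}

\section{Previous Bounds}

\subsection{Random Coding}
\label{sec:random}

We recall the classical achievability argument (see \cite{elias,gn}). Draw $M=\lceil e^{nR}\rceil$ independent uniform words, with $0<R<C(p)$. By the Chernoff bound, $L$ given words violate \eqref{eq:def} at a given $\bz$ with probability at most $e^{-nLC(p)}$. The expected number of bad $L$-tuples is at most $|\cZ|^nM^Le^{-nLC(p)}$, which is $o(M)$ if $(L-1)R<LC(p)-\log|\cZ|$. The expected number of repeated words is also $o(M)$. Deleting the repetitions and one word from each bad tuple gives
\begin{equation}
C(p)-R_L(p)\le\frac{\log|\cZ|-C(p)}{L-1}.
\label{eq:random}
\end{equation}

\subsection{Blinovsky's Bound}

Blinovsky \cite{blin86} finds many codewords in a ball of radius slightly above $p$ and averages the radius over their $L$-tuples. Moving the center helps only on coordinates where the tuple outvotes it. These form a fraction exponentially small in $L$, and so is the resulting gap to capacity. The argument was extended to larger alphabets in \cite{blin05} and to list recovery in \cite{ryz}. Linear programming gave improvements for lists of size two \cite{abl}, and for odd list sizes at low rates \cite{poly}.

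\subsection{Guruswami and Narayanan's Bound}

For $q=2$, the bound of \cite{gn} is $C(p)-R_L(p)=\Omega(1/L^2)$. Its proof uses an unbalanced list, in which one special codeword is closer to the center than the rest. An advantage of order $1/L$ for that codeword lowers the average radius by order $1/L^2$. We borrow the unbalanced list from \cite{gn}.

\subsection{Our Bound}

We give the special codeword an advantage that does not depend on $L$. This leads to the following result.

\begin{theorem}
\label{th:main}
For all $q\ge2$, $1\le\ell<q$ and $0<p<1-\ell/q$, there is $c=c(q,\ell,p)>0$ such that, for every $L\ge2$,
\[
\frac cL\le C(p)-R_L(p)\le\frac{\log|\cZ|-C(p)}{L-1}.
\]
\end{theorem}

The plan is as follows. Two typical words at distance $pn$ from one center have correlation $\gamma\sigma_p^2$. We find a codeword $\bx$ that has, to first order in the exponent, at least as many neighbors as in a random code at some \emph{larger} correlation. We then choose a center near $\bx$. It has many of these neighbors at relative distance $p+O(1/L)$, while $\bx$ itself is at relative distance $p-\Omega(1)$.

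Lower bounds on the number of neighbors are known for binary codes \cite{kl,litsyn}. Barg and McGregor \cite{bm} exploited the same margin over the Elias distance in their study of the reliability function. We derive a bound of this kind for every alphabet and every rate.

\section{Extension of the Elias Bound}

\subsection{A Truncated Umbrella Bound}

Let $0<\tau<1$ and $\bm s_1,\dots,\bm s_N\in\{\pm1\}^n$. The vectors $\bigotimes_i(1,\sqrt\tau\,s_{j,i})$ all have inner product $1$ with the unit handle $(1,0)^{\otimes n}$. Their sum has norm at least $N$, so
\[
\sum_{j,k}\prod_{i}(1+\tau s_{j,i}s_{k,i})\ge N^2 .
\]
This is the type of inequality used in \cite{dalai}. Its diagonal terms equal $(1+\tau)^n$, so it gives information on distinct pairs only at rates of order $\tau$ or more. We need it at rates $o(\tau)$. Define
\[
\chi(\tau)=h\!\left(\frac{1-\sqrt{1-\tau^2}}2\right),
\]
which is $O(\tau^2\log(1/\tau))$ as $\tau\to0$.

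\begin{lemma}
\label{le:umbrella}
For all $N$ and all $\bm s_1,\dots,\bm s_N\in\{\pm1\}^n$, not necessarily distinct,
\[
\sum_{j,k}\min\Bigl\{e^{n\chi(\tau)},\ \prod_i(1+\tau s_{j,i}s_{k,i})\Bigr\}\ge N^2e^{-o(n)},
\]
where the $o(n)$ term depends only on $n$ and $\tau$.
\end{lemma}

The lemma is a form of the first linear programming bound \cite{mrrw} and of its known consequences for distance distributions, and we do not claim it as new. The Appendix gives a proof, using the eigenvector method of \cite{ft,ns}.

\subsection{Subcodes Around an Auxiliary Sequence}

We apply Lemma~\ref{le:umbrella} inside Elias subcodes. As in \cite{dalai}, the vector assigned to a symbol depends on the auxiliary symbol in the same position. The construction is also close in spirit to the recent treatment of the Elias and linear programming bounds through auxiliary channels \cite{ag}.

Fix $\sigma\in[0,1)$ and put
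\[
B_\sigma=\max\Bigl\{\frac{q-\ell}{\ell+\sigma(q-\ell)},\ \frac1{1-\sigma}\Bigr\},\qquad
s(x,u)=\frac{e(x,u)}{B_\sigma\,r_\sigma(x,u)}\in[-1,1].
\]
Let $g_{\bu}(\bx,\bx')=\prod_i\bigl(1+\tau s(x_i,u_i)s(x_i',u_i)\bigr)$, which is positive. Applying \eqref{eq:cov} in each coordinate gives
\begin{equation}
\E\,r_\sigma(\bx,\bu)r_\sigma(\bx',\bu)g_{\bu}(\bx,\bx')=k_\theta(\bx,\bx'),\qquad
\theta=\gamma\Bigl(\sigma^2+\frac{\tau}{B_\sigma^2}\Bigr).
\label{eq:theta}
\end{equation}

Pairs of very high correlation must be set aside. Fix $\bar t\in(0,1)$, and call a pair \emph{close} if its correlation is at least $\bar t$ and \emph{far} otherwise. Every pair $(\bx,\bx)$ is close. Let $\nu(\sigma,\bar t)$ be the infimum of the $\nu\ge0$ with the following property: for each $L$ and all large $n$, every codeword $\bx$ of every $(p,L)$-code $\Code$ satisfies
\begin{equation}
\sum_{\bx'\in\Code:\ t(\bx,\bx')\ge\bar t}\Pp_\sigma^{\bx}\bigl[d(\bx',\bz)\le n\pi(\sigma)\bigr]\le e^{n\nu}.
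\label{eq:nu}
\end{equation}
We estimate this quantity in Section~\ref{sec:analysis}.

\begin{lemma}
\label{le:spectrum}
Fix $L$ and $R>C(\pi(\sigma))+\chi(\tau)+\nu(\sigma,\bar t)$, and let $\theta<1$ be given by \eqref{eq:theta}. Every $(p,L)$-code of size $M\ge e^{nR}$ satisfies
\[
\sum_{(\bx,\bx')\ \mathrm{far}}k_\theta(\bx,\bx')\ge M^2e^{-o(n)},
\]
where the sum is over ordered pairs of codewords.
\end{lemma}

\begin{IEEEproof}
Choose $\nu>\nu(\sigma,\bar t)$ with $R>C(\pi(\sigma))+\chi(\tau)+\nu$. Let $w=\lfloor n\pi(\sigma)\rfloor$ and
\[
\cT_{\bu}=\{\bx\in\Code:d(\bx,\bu)=w\}.
\]
By \eqref{eq:logr}, for $\bx\in\cT_{\bu}$ the weight $r_\sigma(\bx,\bu)$ has a constant value $\rho=e^{nC(\pi(\sigma))+O(1)}$. For uniform $\bu$, the distance $d(\bx,\bu)$ is binomial with parameters $n$ and $p_0$. Hence
\[
\E|\cT_{\bu}|\ge M\rho^{-1}e^{-o(n)}.
\]
Since $\one[\bx\in\cT_{\bu}]\le r_\sigma(\bx,\bu)/\rho$, inequality \eqref{eq:nu} bounds the expected number of close ordered pairs in $\cT_{\bu}$ by $M\rho^{-1}e^{n\nu}$.

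Fix $\bu$. For each $\bx\in\cT_{\bu}$ draw a vector in $\{\pm1\}^n$ whose $i$-th entry has mean $s(x_i,u_i)$, independently over codewords and positions. Apply Lemma~\ref{le:umbrella} to these vectors. Bound the minimum by $e^{n\chi(\tau)}$ for close pairs and by the product for far pairs. A far pair consists of distinct codewords, so the expectation of its product is $g_{\bu}(\bx,\bx')$. Averaging over the signs and over $\bu$, and using $\E|\cT_{\bu}|^2\ge(\E|\cT_{\bu}|)^2$, we get
\[
\E\sum_{\substack{\bx,\bx'\in\cT_{\bu}\\ \mathrm{far}}}g_{\bu}(\bx,\bx')
\ \ge\ \Bigl(\frac M\rho\Bigr)^2e^{-o(n)}-\frac M\rho\,e^{n(\nu+\chi(\tau))}.
\]
By the choice of $\nu$, the second term is exponentially smaller than the first.

Now multiply by $\rho^2$, which equals $r_\sigma(\bx,\bu)r_\sigma(\bx',\bu)$ for each term on the left. Extending the sum to all far pairs in $\Code$ adds only positive terms, and \eqref{eq:theta} gives the claim.
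\end{IEEEproof}

\subsection{Choosing the Center}

The next lemma turns many neighbors of one codeword into an unbalanced list.

\begin{lemma}
\label{le:center}
Let $\sigma_1,\sigma_2\in(0,1)$ and $t=\gamma\sigma_1\sigma_2$. Suppose that $N\ge1$ words have correlation $t$ with $\bx$, and let $\kappa$ be the common value of $k_t(\bx,\bx')$ over these words $\bx'$. Then there is $\bz$ with $d(\bx,\bz)\le n\pi(\sigma_1)+n^{2/3}$ such that at least
\[
\tfrac12\,N\kappa\,e^{-nC(\pi(\sigma_2))-\beta(\sigma_2)n^{2/3}}
\]
of the $N$ words satisfy $d(\bx',\bz)\le n\pi(\sigma_2)+n^{2/3}$.
\end{lemma}

\begin{IEEEproof}
For each of the $N$ words let $A_{\bx'}$ be the set of $\bz$ with
\[
|d(\bx,\bz)-n\pi(\sigma_1)|\le n^{2/3},\qquad |d(\bx',\bz)-n\pi(\sigma_2)|\le n^{2/3}.
\]
Define $Q$ by \eqref{eq:Q} with $(\sigma,\sigma')=(\sigma_1,\sigma_2)$. Fact (b) and Chebyshev's inequality give $Q(A_{\bx'})\ge1/2$. By \eqref{eq:Q} and \eqref{eq:logr},
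\[
\Pp_{\sigma_1}^{\bx}(A_{\bx'})=\kappa\sum_{\bz\in A_{\bx'}}\frac{Q(\bz)}{r_{\sigma_2}(\bx',\bz)}
\ge\tfrac12\,\kappa\,e^{-nC(\pi(\sigma_2))-\beta(\sigma_2)n^{2/3}}.
\]
Summing over $\bx'$ shows that some $\bz$ belongs to at least the stated number of sets $A_{\bx'}$. That number is positive, so $\bz$ also meets the condition on $d(\bx,\bz)$.
\end{IEEEproof}

\subsection{The Elias Bound}

\begin{theorem}
\label{th:elias}
Let $\sigma\in[0,1)$, $\tau\in(0,1)$ and $0<\bar t<\gamma\sigma_p$, and let $\theta$ be given by \eqref{eq:theta}. Assume that
\begin{equation}
C(\pi(\sigma))+\chi(\tau)+\nu(\sigma,\bar t)<C(p),\qquad \gamma\sigma_p^2<\theta<\gamma\sigma_p.
\label{eq:cond}
\end{equation}
Then
\[
\liminf_{L\to\infty}L\bigl(C(p)-R_L(p)\bigr)\ \ge\ c(\theta):=\beta(\sigma_p)\,p_0\Bigl(\frac{\theta}{\gamma\sigma_p}-\sigma_p\Bigr)>0.
\]
\end{theorem}

\begin{IEEEproof}
Suppose not. Then there are $\theta'\in(\gamma\sigma_p^2,\theta)$ and $0<c_1<c_2<c(\theta')$ such that $R_L(p)>C(p)-c_1/L$ for infinitely many $L$.

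We first choose three radii.
\begin{itemize}
\item Let $p_1=\pi(\theta'/(\gamma\sigma_p))$, so that $p-p_1=c(\theta')/\beta(\sigma_p)$.
\item For large $L$, define $p_2=\pi(\sigma_2)\in(p,p_0)$ by $C(p_2)=C(p)-c_2/L$. As $L\to\infty$ we have $\sigma_2\to\sigma_p$ and $L(p_2-p)\to c_2/\beta(\sigma_p)<p-p_1$.
\item Let $\Delta=D(\delta(\theta')\|\delta(\theta))>0$. Choose $p_3=\pi(\sigma_3)\in(0,p)$, independent of $L$, with $C(p_3)<C(p)+\Delta/2$.
\end{itemize}
Fix one of the infinitely many values of $L$, so large that
\begin{equation}
p_1+(L-1)p_2<Lp,\qquad \bar t<\gamma\sigma_2,\qquad c_1/L<\Delta/2,
\label{eq:L}
\end{equation}
and that Lemma~\ref{le:spectrum} applies with $R=C(p)-c_1/L$. Take $(p,L)$-codes of size $M\ge e^{nR}$, with $n\to\infty$.

There are at most $n+1$ possible correlations. By Lemma~\ref{le:spectrum}, there are a codeword $\bx$ and a value $t<\bar t$ such that the number $N$ of codewords $\bx'$ at correlation $t$ from $\bx$ satisfies
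\[
N\,k_\theta(\bx,\bx')\ge Me^{-o(n)}.
\]
If $t\le0$, then $k_\theta(\bx,\bx')\le e^{-nD(\delta(0)\|\delta(\theta))}$, which contradicts $N\le M$ for large $n$. So $0<t<\bar t$, and \eqref{eq:kt} gives
\begin{equation}
N\,k_t(\bx,\bx')\ge M\,e^{nD(\delta(t)\|\delta(\theta))-o(n)}.
\label{eq:count}
\end{equation}

\emph{Case $t<\theta'$.} The divergence in \eqref{eq:count} is at least $\Delta$. Apply Lemma~\ref{le:center} with the parameters $t/(\gamma\sigma_3)<1$ and $\sigma_3$. It gives a center with at least
\[
e^{n(R+\Delta-C(p_3))-o(n)}
\]
codewords within distance $np_3+n^{2/3}$. The exponent is positive by \eqref{eq:L}, and $p_3<p$. This contradicts \eqref{eq:def} for large $n$.

\emph{Case $t\ge\theta'$.} Apply Lemma~\ref{le:center} with $\sigma_1=t/(\gamma\sigma_2)$ and $\sigma_2$. Here $\sigma_1<1$ by \eqref{eq:L}, and $\sigma_1\ge\theta'/(\gamma\sigma_p)$ because $\sigma_2<\sigma_p$. We obtain a center $\bz$ with $d(\bx,\bz)\le np_1+n^{2/3}$. Within distance $np_2+n^{2/3}$ of $\bz$ there are at least
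\[
e^{n(R-C(p_2))-o(n)}=e^{n(c_2-c_1)/L-o(n)}
\]
codewords other than $\bx$. Take $\bx$ and $L-1$ of them. Their total distance from $\bz$ is at most
\[
n\bigl(p_1+(L-1)p_2\bigr)+Ln^{2/3}.
\]
By \eqref{eq:L} this is below $pLn$ for large $n$, again contradicting \eqref{eq:def}.
\end{IEEEproof}

\section{Analysis of the Bound}
\label{sec:analysis}

It remains to satisfy \eqref{eq:cond}. We first obtain explicit constants for the Hamming distance and then treat all parameters.

\subsection{Hamming Distance}

Let $\ell=1$, so that $\gamma=1$ and $\delta=\pi$. Choose $\bar t$ with $\delta(\bar t)=p+\omega$, for a small $\omega>0$. Every codeword close to $\bx$ is within distance $pn$ of some word that differs from $\bx$ in at most $\lceil\omega n\rceil$ positions. There are at most $e^{n(h(\omega)+\omega\log q)+o(n)}$ such words, and each has fewer than $L$ codewords within distance $pn$. Hence
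\[
\nu(\sigma,\bar t)\le h(\omega)+\omega\log q,
\]
which vanishes with $\omega$. For $\ell=1$, the term $\nu$ can therefore be dropped from \eqref{eq:cond}.

\begin{example}[Binary Codes]
Take $q=2$ and $\sigma=0$, so that $\theta=\tau$. Whenever $\chi(\tau)<C(p)$ and $(1-2p)^2<\tau<1-2p$, Theorem~\ref{th:elias} holds with
\[
c(\tau)=\frac12\Bigl(\frac{\tau}{1-2p}-(1-2p)\Bigr)\log\frac{1-p}p .
\]
For $p=1/4$ we may take $\tau=1/3$, since $\chi(1/3)<0.1299$ and $C(1/4)>0.1308$. With \eqref{eq:random}, all limit points of $L(C(1/4)-R_L(1/4))$ lie between $\frac1{12}\log3>0.091$ and $h(1/4)<0.563$.
\end{example}

\subsection{All Alphabets and All Radii}

In general we take $\sigma$ just below $\sigma_p$. The rate left in the Elias subcode is then of first order in $\sigma_p-\sigma$. The next lemma shows that close pairs use up only a fixed proportion of it, smaller than one.

\begin{lemma}
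\label{le:close}
Fix $\bar t\in(\gamma\sigma_p^2,\gamma\sigma_p)$. There is $\sigma_*\in(0,\sigma_p)$ such that, for all small $\eta>0$,
\[
\nu(\sigma_p-\eta,\bar t)\le\beta(\sigma_*)\,p_0\,\eta.
\]
\end{lemma}

\begin{IEEEproof}
Facts (a) and (b) of Section~\ref{sec:tilt} give $m(\sigma_p,\sigma_p,\bar t)<p$. By continuity there is $\sigma_*\in(0,\sigma_p)$ with $m(\sigma,\sigma_*,\bar t)<p$ for $\sigma=\sigma_p-\eta$ and all small $\eta$. Fix such an $\eta$, and any $p'$ with $m(\sigma,\sigma_*,\bar t)<p'<p$.

Let $\bx,\bx'$ have correlation $t\ge\bar t$, and write $d'=d(\bx',\bz)$. We claim that
\begin{equation}
\Pp_\sigma^{\bx}[d'\le n\pi(\sigma)]\le
2e^{\beta(\sigma_*)\left(n(\pi(\sigma)-p')+n^{2/3}\right)}\;\Pp_\sigma^{\bx}[d'\le np'+n^{2/3}].
\label{eq:compare}
\end{equation}
If $m(\sigma,0,t)\le p'$, the probability on the right is at least $1/2$, because $Q=\Pp_\sigma^{\bx}$ when $\sigma'=0$. The claim then holds since $\pi(\sigma)>p'$.

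Otherwise, note that $m(\sigma,\sigma_*,t)<p'$ by (a). So there is $\sigma'\in(0,\sigma_*)$ with $m(\sigma,\sigma',t)=p'$. For the corresponding $Q$, equations \eqref{eq:Q} and \eqref{eq:logr} give
\[
\Pp_\sigma^{\bx}(\bz)=K\,e^{\beta(\sigma')d'}Q(\bz),
\]
with $K$ independent of $\bz$. The left side of \eqref{eq:compare} is thus at most $Ke^{\beta(\sigma')n\pi(\sigma)}$. By Chebyshev's inequality, the probability on the right is at least $\frac12Ke^{\beta(\sigma')(np'-n^{2/3})}$. As $\beta(\sigma')\le\beta(\sigma_*)$, the claim follows.

Now sum \eqref{eq:compare} over the codewords $\bx'$ close to $\bx$. For large $n$ we have $np'+n^{2/3}\le np$, so the probabilities on the right add up to less than $L$. Therefore $\nu(\sigma,\bar t)\le\beta(\sigma_*)(\pi(\sigma)-p')$. Let $p'\uparrow p$, and use $\pi(\sigma)-p=p_0\eta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
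The upper bound is \eqref{eq:random}. For the lower bound, fix $\bar t$ and $\sigma_*$ as in Lemma~\ref{le:close}, and set
\[
\sigma=\sigma_p-\eta,\qquad \tau=3\sigma_pB_\sigma^2\,\eta.
\]
Then $\theta=\gamma(\sigma_p^2+\sigma_p\eta+\eta^2)$, which lies in $(\gamma\sigma_p^2,\gamma\sigma_p)$ for small $\eta$. Since $B_\sigma$ is bounded near $\sigma_p$, we have $\chi(\tau)=O(\eta^2\log(1/\eta))$. Moreover,
\[
C(p)-C(\pi(\sigma))=\beta(\sigma_p)p_0\eta+O(\eta^2).
\]
Lemma~\ref{le:close} now gives
\[
C(p)-C(\pi(\sigma))-\chi(\tau)-\nu(\sigma,\bar t)\ \ge\ \bigl(\beta(\sigma_p)-\beta(\sigma_*)\bigr)p_0\eta-O(\eta^2\log(1/\eta)),
\]
which is positive for small $\eta$. So \eqref{eq:cond} holds.

By Theorem~\ref{th:elias}, there are $c_0>0$ and $L_0$ with $C(p)-R_L(p)\ge c_0/L$ for all $L\ge L_0$. For $L<L_0$, monotonicity in $L$ gives $C(p)-R_L(p)\ge c_0/L_0$. The theorem follows with $c=c_0/L_0$.
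\end{IEEEproof}

\subsection{Limits of the Method}

Theorem~\ref{th:main} determines the order of the list size but not its leading constant. It also leaves ordinary list decoding open. In the main case of our proof, $L-1$ of the codewords may lie slightly outside the ball of radius $pn$. This is enough to violate \eqref{eq:def}, but it does not put $L$ codewords in that ball. For the ordinary requirement we obtain no improvement on the lower bound $\Omega(\log(1/\varepsilon))$.

\appendix[Proof of Lemma~\ref{le:umbrella}]

Let $b=(1-\sqrt{1-\tau^2})/2$, so that $b<1/2$, $2\sqrt{b(1-b)}=\tau$ and $\chi(\tau)=h(b)$. Consider the graph on the sets $A\subseteq\{1,\dots,n\}$ with $|A|\le bn$, in which two sets are adjacent if they differ in one element. It is connected. Let $\lambda$ be its largest eigenvalue and $\varphi$ its positive unit eigenvector, extended by zero to larger sets. By uniqueness, $\varphi(A)$ depends only on $|A|$.

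$\bullet$ \emph{The eigenvalue.} Test the adjacency matrix on the function equal to $\binom n{|A|}^{-1/2}$ on the top $J+1$ levels of the graph and zero elsewhere, where $J=\lfloor\sqrt n\rfloor$. Its squared norm is $J+1$. Each pair of consecutive levels $j,j+1$ contributes $2\sqrt{(j+1)(n-j)}=n(\tau+o(1))$ to the quadratic form. Hence $\lambda-1\ge n(\tau-\epsilon_n)$ for some positive $\epsilon_n\to0$.

$\bullet$ \emph{A lower bound on a sum over pairs.} For $\bm y\in\{\pm1\}^n$ let $y_A=\prod_{i\in A}y_i$ and $\bar y=\frac1n\sum_iy_i$. Put
\[
F(\bm y)=\sum_A\varphi(A)y_A,\qquad G(\bm y)=(n\bar y-\lambda+1)F(\bm y)^2.
\]
The coefficient of $y_A$ in $n\bar yF$ is $\sum_i\varphi(A\triangle\{i\})\ge\lambda\varphi(A)$. Thus $(n\bar y-\lambda)F$ has nonnegative coefficients. So does $G$, and its constant coefficient is at least $\sum_A\varphi(A)^2=1$.

Let $\bm y^{jk}$ be the coordinatewise product of $\bm s_j$ and $\bm s_k$. For each $A$, the sum $\sum_{j,k}y^{jk}_A$ is a square, and it equals $N^2$ when $A$ is empty. Therefore
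\begin{equation}
\sum_{j,k}G(\bm y^{jk})\ge N^2 .
\label{eq:G}
\end{equation}

$\bullet$ \emph{A pointwise upper bound.} We have $G\le0$ when $\bar y\le\tau-\epsilon_n$, and $G\le(n+1)F^2$ always. By the Cauchy--Schwarz inequality,
\begin{equation}
F^2\le\sum_{j\le bn}\binom nj\le e^{n\chi(\tau)}.
\label{eq:F1}
\end{equation}
Let $K_j$ be the coefficient of $\zeta^j$ in $\prod_i(1+\zeta y_i)$. Cauchy--Schwarz over the levels also gives $F^2\le\sum_{j\le bn}K_j^2/\binom nj$.

For $1\le j\le bn$, consider the circle $|\zeta|^2=v:=j/(n-j)$. On it,
\[
|1+\zeta y_i|^2=(1+v)(1+ay_i),\qquad a=\frac{2\operatorname{Re}\zeta}{1+v},\qquad |a|\le\frac{2\sqrt{j(n-j)}}n\le\tau .
\]
Also $v^{-j}(1+v)^n=e^{nh(j/n)}\le(n+1)\binom nj$. Cauchy's coefficient estimate, together with $K_0=1$, yields
\[
F^2\le(n+1)^2\max_{|a|\le\tau}\prod_i(1+ay_i).
\]
The derivative of $\frac1n\log\prod_i(1+ay_i)$ in $a$ is $(\bar y-a)/(1-a^2)$. If $\bar y>\tau-\epsilon_n$, this is at least $-\epsilon_n/(1-\tau^2)$ on $[-\tau,\tau]$. In that case
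\begin{equation}
F^2\le(n+1)^2e^{2n\epsilon_n/(1-\tau^2)}\prod_i(1+\tau y_i).
\label{eq:F2}
\end{equation}
By \eqref{eq:F1} and \eqref{eq:F2}, every $\bm y$ satisfies
\[
G(\bm y)\le e^{o(n)}\min\Bigl\{e^{n\chi(\tau)},\ \prod_i(1+\tau y_i)\Bigr\}.
\]
Substituting this in \eqref{eq:G} proves the lemma.

\begin{thebibliography}{99}
\bibitem{blin86} V. M. Blinovsky, ``Bounds for codes in the case of list decoding of finite volume,'' \emph{Probl. Inf. Transm.}, vol. 22, 1986.
\bibitem{gn} V. Guruswami and S. Narayanan, ``Combinatorial limitations of average-radius list-decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{dalai} M. Dalai, ``Elias bound for general distances and stable sets in edge-weighted graphs,'' arXiv:1406.1308.
\bibitem{lovasz} L. Lov\'asz, ``On the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{rw} A. Rudra and M. Wootters, ``Average-radius list-recoverability of random linear codes,'' in \emph{Proc. SODA}, 2018.
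\bibitem{elias} P. Elias, ``Error-correcting codes for list decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.
\bibitem{blin05} V. M. Blinovsky, ``Code bounds for multiple packings over a nonbinary finite alphabet,'' \emph{Probl. Inf. Transm.}, vol. 41, 2005.
\bibitem{ryz} N. Resch, C. Yuan, and Y. Zhang, ``Zero-rate thresholds and new capacity bounds for list-decoding and list-recovery,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
\bibitem{abl} A. Ashikhmin, A. Barg, and S. Litsyn, ``A new upper bound on codes decodable into size-2 lists,'' in \emph{Numbers, Information and Complexity}. Kluwer, 2000.
\bibitem{poly} Y. Polyanskiy, ``Upper bound on list-decoding radius of binary codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{kl} G. Kalai and N. Linial, ``On the distance distribution of codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, 1995.
\bibitem{litsyn} S. Litsyn, ``New upper bounds on error exponents,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.
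\bibitem{bm} A. Barg and A. McGregor, ``Distance distribution of binary codes and the error probability of decoding,'' arXiv:cs/0407011.
\bibitem{mrrw} R. J. McEliece, E. R. Rodemich, H. Rumsey, and L. R. Welch, ``New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 23, 1977.
\bibitem{ft} J. Friedman and J.-P. Tillich, ``Generalized Alon--Boppana theorems and error-correcting codes,'' \emph{SIAM J. Discrete Math.}, vol. 19, 2005.
\bibitem{ns} M. Navon and A. Samorodnitsky, ``Linear programming bounds for codes via a covering argument,'' \emph{Discrete Comput. Geom.}, vol. 41, 2009.
\bibitem{ag} O. Alrabiah and V. Guruswami, ``Binary code rate bounds via classical--quantum channels,'' arXiv:2608.09347, 2026.
\end{thebibliography}

\end{document}
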